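# THE RELATION-RANK OF GALOIS GROUPS WITH WILD RAMIFICATION OF LARGE FINITE DEPTH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a totally imaginary number field containing the $p$th roots of unity, and let $S$ be a finite set of primes containing those above $p$. We study the Galois group $G_{S,\nu}$ of the maximal $p$-extension of $K$ unramified outside $S$ and ramified to depth at most $\nu_{\mathfrak p}$ at each $\mathfrak p\in S$. Suppose that $\nu_{\mathfrak p}\ge 50e_{\mathfrak p}$ for all $\mathfrak p\mid p$, where $e_{\mathfrak p}$ is the absolute ramification index. We prove that $G_{S,\nu}$ is finitely presented if and only if all these $\nu_{\mathfrak p}$ are infinite. The bound on the depth is optimal up to the value of the constant. For the corresponding full Galois group, finite presentation fails in this range of finite depths over every number field.

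## Introduction

Let $p$ be a prime, $K$ a number field, and $S$ a finite set of finite primes of $K$. Write $S_p$ for the set of primes above $p$. By a theorem of Shafarevich [Sh], the Galois group $G_S$ of the maximal $p$-extension $K_S/K$ unramified outside $S$ is finitely presented. To a function $\nu:S\to[0,\infty]$, Hajir and Maire [HM] attach the quotient $G_{S,\nu}=\operatorname{Gal}(K_{S,\nu}/K)$ obtained by killing, at each $\mathfrak p\in S$, the ramification groups of index $\nu_{\mathfrak p}$ in the upper numbering. They ask whether its relation-rank $r(G_{S,\nu})$ is finite when $\nu$ is finite [HM, Question 5.1], and they expect that it is.

Their main result [HM, Theorem 5.10] concerns $p=2$, $K=\mathbb Q(\sqrt{-\ell})$ with $\ell\equiv7\pmod{16}$ prime, and $S=S_2=\{\mathfrak p,\mathfrak q\}$. It says that $r(G_{S,\nu})=\infty$ if $1<\nu_{\mathfrak p}<\infty$ and $\nu_{\mathfrak q}=\infty$. For these fields $G_S$ is a local Galois group by work of Wingberg [Wi], so a local theorem of Gordeev [G] applies. When both depths are finite, the argument shows only that the relation-rank is unbounded as $\nu$ varies.

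We settle the question for all large depths and for a broad class of fields (Theorem 6.1):

> *Let $K$ be totally imaginary and contain the $p$th roots of unity. Let $S\supseteq S_p$, and suppose that $\nu_{\mathfrak p}\ge50e_{\mathfrak p}$ for all $\mathfrak p\in S_p$. Then $r(G_{S,\nu})=\infty$, unless $\nu_{\mathfrak p}=\infty$ for all $\mathfrak p\in S_p$.*

There is no condition on the class group or on the splitting of $p$. No auxiliary primes are added to $S$, and no real value of $\nu_{\mathfrak p}$ in the stated range is excluded. For $p=2$ the theorem covers all totally imaginary fields, and the constant $50$ cannot be replaced by $1$ (Proposition 7.3). If all Galois extensions of bounded depth are allowed, rather than only $p$-extensions, then finite presentation fails over every number field, including $\mathbb Q$ (Corollary 7.2). We do not decide the pro-$p$ question for fields without $p$th roots of unity, or for smaller depths.

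The proof uses neither Gordeev's theorem nor Wingberg's. Poitou–Tate duality forces each finite extension $L/K$ in $K_{S_p}$ to have characters whose breaks lie near the middle of the possible range. The position of this midpoint in the upper numbering of $K$ is determined by the different of $L$. We show that the different can be adjusted so that the midpoint falls just below $\nu_{\mathfrak p}$. Cup products with these characters then give open subgroups of $G_{S,\nu}$ more relations than a finite presentation would permit.

Several ingredients come from earlier work. Hajir, Maire and Ramakrishna [HMR1], [HMR2] cut $G_S$ by deep relations, sometimes infinitely many, while preserving the Golod–Shafarevich inequality. We use this method too, although we need infinite inertia groups, whereas those in the towers of [HMR2] are finite. To count the relations we combine Ax's inequality [Ax] with the description of a character by an element of the field, familiar from local constants [D1]. The link between nearly invariant elements and the denominators of their valuations is suggested by Le Borgne [LB]. Our choice of cup products is suggested by the commutator terms in Abrashkin's description of local ramification groups (see [Ab]).

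Sections 1–3 contain notation, local preliminaries, and the duality argument. In section 4 we construct a tower of bounded depth with infinite inertia, and in section 5 we study the differents that occur above it. The main theorem is proved in section 6. Section 7 gives consequences and states what remains open.

# Part 1. Preliminaries

## 1. The setup

Except in Corollary 7.2 and Question 7.4, *the field $K$ is totally imaginary and contains a primitive $p$th root of unity $\zeta_p$.* Primes above $p$ are called *wild*. We put $\Omega=K_{S_p}$ and call a finite extension of $K$ inside $\Omega$ a *layer*. For every layer $L$, the field $\Omega$ is also the maximal $p$-extension of $L$ unramified outside $p$.

For a finite extension $E$ of $\mathbb Q_p$ we use the following notation.

- $e_E$, $f_E$ and $n_E=e_Ef_E$ are its ramification index, residue degree and degree over $\mathbb Q_p$; we write $e_{\mathfrak p}=e_{K_{\mathfrak p}}$.
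- $v_E$ is its normalized valuation, and $\mathfrak d_{E/F}$ is its different over a subfield $F$.
- $\varepsilon_E=\dfrac{p\,e_E}{2(p-1)}$, so that $\varepsilon_E\le e_E$.
- $G_E$ is its absolute Galois group, with upper ramification groups $G_E^u$.
- $G_E^{[w]}=G_E^{w\varepsilon_E}$ for $w>0$.

All cohomology has coefficients in $\mathbb F_p$, and $r(G)=\dim H^2(G)$ for a pro-$p$ group $G$. If a profinite or pro-$p$ group $G$ has a finite presentation with $r$ relations, the Reidemeister–Schreier argument gives
$$\dim H^2(U)\le r\,[G:U]\qquad\text{for every open subgroup }U. \tag{1}$$

## 2. Local ramification

### 2.1. The different and the depth

For a finite extension $E/F$ of $p$-adic fields, put
$$\delta(E/F)=\frac{v_E(\mathfrak d_{E/F})+1-e(E/F)}{\varepsilon_E},\qquad \lambda(E/F)=\inf\{w>0: G_F^{[w]}\subseteq G_E\}.$$
The invariant $\delta$ is additive in towers. The invariant $\lambda$ is unchanged on passing to the Galois closure, and its value on a compositum is the maximum of its values on the factors.

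**Proposition 2.1.** *Let $F\subseteq E\subseteq E'$ and $F\subseteq F'$ be finite extensions.*

1. *We have $0\le\delta(E/F)\le\lambda(E/F)$.*
2. *For $w>\lambda(E/F)$ we have $G_F^{[w]}=G_E^{[w-\delta(E/F)]}$. Consequently*
$$\lambda(E'/F)\le\max\{\lambda(E/F),\ \delta(E/F)+\lambda(E'/E)\}.$$
3. *We have $\lambda(EF'/F')\le\lambda(E/F)$.*

*Proof.* Rescale the Herbrand function by putting $\psi(w)=\psi_{E/F}(w\varepsilon_F)/\varepsilon_E$. Then $G_E\cap G_F^{[w]}=G_E^{[\psi(w)]}$. The function $\psi$ is increasing and convex, vanishes at $0$, and equals $w-\delta(E/F)$ for $w\ge\lambda(E/F)$ by Hilbert's formula. See [Se, Ch. IV], and the appendix of [D2] for non-Galois extensions. This gives (1) and (2). It also gives $\psi(w)\le w$, hence $G_E^{[w]}\subseteq G_F^{[w]}$ for all $w>0$. Applying this inclusion to $F'/F$ proves (3). □

### 2.2. Characters of order $p$

Suppose $\zeta_p\in E$, and put $H(E)=H^1(G_E)$. A subspace $B\subseteq H(E)$ cuts out an elementary abelian extension $E_B/E$, and a character $\chi$ cuts out $E_\chi/E$. We use the same notation over number fields. Put $c(\chi)=\lambda(E_\chi/E)$. The integer $c(\chi)\varepsilon_E$ is the *break* of $\chi$; it is $0$ when $\chi$ is unramified. Let $H(E)_{\le s}$ and $H(E)_{<s}$ be the subspaces defined by $c(\chi)\le s$ and $c(\chi)<s$.

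We recall the Kummer description of this filtration [FV, Ch. I §5 and Ch. III §2]. The possible breaks are $0$, $2\varepsilon_E$, and the integers prime to $p$ between them. In particular $c(\chi)\le2$. The graded pieces have dimension $1$ at the two ends and dimension $f_E$ at the other breaks. For $1\le j\le2\varepsilon_E$, the units $u$ with $v_E(u-1)\ge j$ give exactly the characters of break at most $2\varepsilon_E-j$. If $v_E(u-1)=j<2\varepsilon_E$ and $p\nmid j$, the break equals $2\varepsilon_E-j$.

**Proposition 2.2.** *Let $0<s<2$.*

1. *The dimensions of $H(E)_{\le s}$ and $H(E)_{<s}$ differ from $sn_E/2$ by at most $2f_E$.*
2. *For the cup product pairing, $H(E)_{\le s}^{\perp}=H(E)_{<2-s}$.*
3. *For a subspace $B\subseteq H(E)$,*
$$\lambda(E_B/E)=\max_{\chi\in B}c(\chi),\qquad \delta(E_B/E)=\frac1{|B|}\sum_{\chi\in B}c(\chi).$$
*Thus $\delta(E_\chi/E)=(1-1/p)c(\chi)$. If the image of $B$ in $H(E)/H(E)_{<s}$ has dimension $\rho$, then $\delta(E_B/E)\ge(1-p^{-\rho})s$.*
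4. *If $E'/E$ is a finite Galois $p$-extension, then $\lambda(E'/E)\le\delta(E'/E)+1$.*

*Proof.* Part (1) follows by counting breaks. By local reciprocity, a character has break at most $m$ if and only if it is orthogonal to the units $u$ with $v_E(u-1)\ge m+1$. This gives (2). In (3), the formula for $\lambda$ is clear and the formula for $\delta$ is the conductor-discriminant formula.

For (4), we may suppose $E'/E$ ramified, with last lower break $i$. Then $\lambda(E'/E)-\delta(E'/E)=i/\varepsilon_{E'}$. A subgroup of order $p$ of the last ramification group defines a cyclic extension $E'/E_1$ with break $i$. Hence $i\le2\varepsilon_{E_1}=2\varepsilon_{E'}/p\le\varepsilon_{E'}$. □

**Lemma 2.3.** *Let $E'/E$ be cyclic of degree $p$, with generator $\sigma$ and break $h$, where $0<h<2\varepsilon_E$. Let $\chi\in H(E')$ have break $m<2\varepsilon_{E'}$. Then $(\sigma-1)\chi$ has break at most $\max(m-h,0)$. Its break equals $m-h$ if $m>h$ and $m\not\equiv h\pmod p$.*

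*Proof.* The case $m=0$ is clear. Otherwise $\chi$ comes from a unit $u$ such that $j=v_{E'}(u-1)=2\varepsilon_{E'}-m$ is prime to $p$. Then $v_{E'}(\sigma u/u-1)=j+h$, and the Kummer description applies to $\sigma u/u$. □

## 3. A consequence of global duality

For a layer $L$, put $A(L)=H^1(\operatorname{Gal}(\Omega/L))$. For $\chi\in A(L)$ and a wild prime $\mathfrak Q$ of $L$, let $c_{\mathfrak Q}(\chi)$ be the invariant $c$ of its localization. Put
$$A(L,s)=\{\chi\in A(L): c_{\mathfrak Q}(\chi)\le s\text{ for every wild }\mathfrak Q\}.$$
Since $L$ is totally imaginary and contains $\zeta_p$, Poitou–Tate duality [NSW, 8.6.10] says that the image $\bar A$ of $A(L)$ in $\bigoplus_{\mathfrak Q\mid p}H(L_{\mathfrak Q})$ is its own orthogonal complement.

**Proposition 3.1.** *Let $T$ be a set of wild primes of $L$, let $0<s<2$, and let $0<\eta<\min(s,2-s)$. For at least one $s'\in\{s,2-s\}$, the map*
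$$A(L,s'+\eta)\longrightarrow\bigoplus_{\mathfrak P\in T}H(L_{\mathfrak P})/H(L_{\mathfrak P})_{<s'-\eta}$$
*has rank at least $\sum_{\mathfrak P\in T}\left(\tfrac12\eta\, n_{L_{\mathfrak P}}-2f_{L_{\mathfrak P}}\right)$. In particular, for $s=1$ this holds with $s'=1$.*

*Proof.* For every subspace $Y$ of $\bigoplus_{\mathfrak Q\mid p} H(L_{\mathfrak Q})$ we have $(\bar A+Y)^\perp=\bar A\cap Y^\perp$. This gives the following form of the Greenberg–Wiles formula:
$$\dim(\bar A\cap Y)-\dim(\bar A\cap Y^\perp)=\dim Y-\dim\bar A.$$
Take $Y=\bigoplus_{\mathfrak Q}H(L_{\mathfrak Q})_{\le s+\eta}$. Let $X\subseteq Y$ be obtained by replacing the summand at each $\mathfrak P\in T$ with $H(L_{\mathfrak P})_{<s-\eta}$. Subtracting the two formulas gives
$$\dim\frac{\bar A\cap Y}{\bar A\cap X}+\dim\frac{\bar A\cap X^\perp}{\bar A\cap Y^\perp}=\dim\frac YX\ge\sum_{\mathfrak P\in T}(\eta\, n_{L_{\mathfrak P}}-4f_{L_{\mathfrak P}}).$$
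The first term is the rank for $s'=s$. By Proposition 2.2(2), the second is at most the rank for $s'=2-s$. □

# Part 2. Towers of bounded depth

## 4. A tower with infinite inertia

Proposition 3.1 is useful for small $\eta$ only when the ramification indices are large. We therefore need layers with large ramification index and bounded depth.

### 4.1. Normal generators of a ramification group

Normalize the valuation $v$ on $\overline{\mathbb Q}_p$ by $v(p)=1$. Ax's inequality [Ax] states that, for a $p$-adic field $F$ and $x\in\overline F$, there is $x_0\in F$ with
$$v(x-x_0)\ge\min_{\sigma\in G_F}v(\sigma x-x)-\frac p{(p-1)^2}.$$

**Lemma 4.1.** *Let $E/F$ be a finite Galois $p$-extension of $p$-adic fields whose group $G$ has an abelian normal subgroup of index $p^a$. For every real $y>0$,*
$$\dim\operatorname{Hom}(G^y,\mathbb F_p)^G\le9n_F(a+1).$$

*Proof.* We first show that the upper breaks of $G$ lie in $p^{-a}\mathbb Z$. Let $E_0$ be the fixed field of the abelian subgroup, and let $i$ be a lower break of $G$. By Herbrand's theorem, $\varphi_{E/E_0}(i)$ is an upper break of $E/E_0$ or a lower break of $E_0/F$. In both cases it is an integer, by the Hasse–Arf theorem in the first case. Applying $\varphi_{E_0/F}$ proves the assertion.

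Let $M$ be the fixed field of $G^y$, with maximal ideal $\mathfrak m$, and put $e=e(M/F)$. Let $\chi\ne0$ be an invariant character of $G^y$. As a character of $G_M$ it has a break $m$ with $1\le m\le pe_M/(p-1)\le 2e_M$. The number $w=\varphi_{M/F}(m)\ge y$ is an upper break of $G$. Since $\operatorname{Gal}(M/F)^y=1$,
$$m\ge e(w-y),\qquad w=\frac{m+1+v_M(\mathfrak d_{M/F})}e-1.$$
Let $p^j$ be the exact denominator of $w$, so $0\le j\le a$. We claim that
$$w-y\le8e_F\,p^{-j}. \tag{2}$$
For $j=0$ this follows from $m\le2e_M$.

View $\chi$ as a complex character of $M^\times$ by reciprocity. Put $l=\lceil(m+1)/2\rceil$ and $\mathfrak d=\mathfrak d_{M/\mathbb Q_p}$. The map $z\mapsto\chi(1+z)$ is an additive character of $\mathfrak m^l$. Hence
$$\chi(1+z)=\exp\big(2\pi i\operatorname{Tr}_{M/\mathbb Q_p}(xz)\big)\qquad(z\in\mathfrak m^l)$$
for some $x\in M$, unique modulo $\mathfrak m^{-l}\mathfrak d^{-1}$, with $v_M(x)=-m-1-v_M(\mathfrak d)$. It follows that $e_Fv(x)\equiv-w\pmod{\mathbb Z}$. By uniqueness and the invariance of $\chi$, every $\sigma\in G_F$ satisfies
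$$v(\sigma x/x-1)\ge\frac{m+1-l}{e_M}\ge\frac m{2e_M}\ge\frac{w-y}{2e_F}. \tag{3}$$

Suppose $j\ge1$. Then $v(x^{p^{j-1}})\notin v(F^\times)$. Ax's inequality for $x^{p^{j-1}}$ therefore gives a $\sigma$ such that the numbers $t_i=v\big((\sigma x/x)^{p^i}-1\big)$ satisfy $t_{j-1}\le p/(p-1)^2$. We have $t_{i+1}\ge\min(pt_i,t_i+1)$, so $t_{i+1}\le p/(p-1)$ implies $t_i\le t_{i+1}/p$. Descending induction gives
$$t_0\le \frac{p^{2-j}}{(p-1)^2}\le4p^{-j}.$$
Together with (3), this proves (2).

By (2), there are at most $8e_F+1\le9e_F$ values of $w$ for each $j$. It remains to bound the contribution of each. The map $\chi\mapsto x$ embeds the invariant characters of break at most $m$, modulo those of smaller break, into the invariants of $\mathfrak m^{-m-1}\mathfrak d^{-1}/\mathfrak m^{-m}\mathfrak d^{-1}$. The ratio of two nonzero invariants lies in the residue field of $F$. So each $w$ contributes at most $f_F$ to the dimension. □

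### 4.2. The construction

Write $\Pi_j$ for the Zassenhaus filtration of a pro-$p$ group $\Pi$. We use the Golod–Shafarevich theorem in Vinberg's form (see [E], or [HMR1, §1]). Suppose a pro-$p$ group has a presentation with $d$ generators and, for each $j\ge2$, finitely many relations, say $r_j$, lying in the $j$th Zassenhaus subgroup of the free group. If $1-dt+\sum_jr_jt^j<0$ for some $t\in(0,1)$, then the group is infinite.

**Theorem 4.2.** *There is a Galois extension $M/K$ inside $\Omega$, with infinite ramification index at every wild prime, such that $\lambda(L_{\mathfrak Q}/K_{\mathfrak q})\le26$ for every layer $L\subseteq M$ and every wild $\mathfrak Q\mid\mathfrak q$.*

*Proof.* First take $K=K_0=\mathbb Q(\zeta_{2p})$. It has a single wild prime; let $F$ be the completion there. By [NSW, 10.7.3], $r(G_{S_p})$ is at most the $p$-rank of the class group of $K_0$. This rank is $0$ for $p=2$. For odd $p$, the class number formula gives
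$$h^-\le2p(p/4)^{(p-1)/2}\le p^{(p+1)/2},$$
and the rank of the plus part is at most that of the minus part [Wa, Theorems 4.17 and 10.11]. The rank is then at most $p+1$. In all cases $r(G_{S_p})\le2[K_0:\mathbb Q]$.

If a layer $L$ has a single wild prime $\mathfrak P$, duality shows that the image of $A(L)$ in $H(L_{\mathfrak P})$ has dimension $[L:\mathbb Q]/2+1$. In particular $L$ has a cyclic extension of degree $p$ in $\Omega$ with a single wild prime. After ten such steps we reach a layer $L$ of degree $p^{10}$ over $K_0$ with a single wild prime $\mathfrak P$. An elementary abelian step raises $\lambda$ by at most $2$, so $\lambda(L_{\mathfrak P}/F)\le20$.

Put $d=[L:\mathbb Q]/2\ge1024$ and $U=\operatorname{Gal}(\Omega/L)$. By (1), $r(U)\le4d$. The dimension count above shows that an inertia group over $\mathfrak P$ contains $d$ elements which are independent in the Frattini quotient of $U$. Complete them to a minimal generating set, and let $\Pi$ be the quotient of $U$ by the closed normal subgroup generated by the added elements. Then $\Pi$ has $d$ generators and at most $4d$ relations, all of Zassenhaus weight at least $2$. Inertia maps onto $\Pi$, so $\Pi$ is also the Galois group of a totally ramified extension of $L_{\mathfrak P}$.

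Let $R$ be the image of $G_F^{[25]}$ in $\Pi$. By Proposition 2.1(2), $R=\Pi^y$ for some $y>0$. Both $\Pi/\Pi_2$ and $\Pi_2/\Pi_4$ are elementary abelian, so the fixed field of $\Pi_4$ has $\lambda\le24$ over $F$. Hence $R\subseteq\Pi_4$.

Let $V=R/R^p[R,\Pi]$, and let $V_j$ be the image of $R\cap\Pi_j$ in $V$. For each $j\ge4$, choose elements of $R\cap\Pi_j$ giving a basis of $V_j/V_{j+1}$. Together these normally generate $R$ modulo every $\Pi_j$, and hence generate $R$ as a closed normal subgroup.

To count them, put $G=\Pi/\Pi_{j+1}$. The dual of $V/V_{j+1}$ is $\operatorname{Hom}(G^y,\mathbb F_p)^G$. The image of $\Pi_{\lfloor j/2\rfloor+1}$ in $G$ is abelian, of index $p^a$ with
$$a+1\le1+d+\dots+d^{\lfloor j/2\rfloor}\le2d^{j/2}.$$
Since $n_{L_{\mathfrak P}}=2d$, Lemma 4.1 shows that we chose at most $36d^{j/2+1}$ elements at stage $j$. At $t=2/d$, the Golod–Shafarevich series of $\Pi/R$ is therefore at most
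$$1-dt+4dt^2+\sum_{j\ge4}36d^{j/2+1}t^j=-1+\frac{16}d+\frac{576}{d(1-2/\sqrt d)}<0.$$
So $\Pi/R$ is infinite. Let $M_0$ be the Galois closure over $K_0$ of the corresponding extension of $L$. It has infinite ramification index at every wild prime, and its finite subextensions have $\lambda\le25$ over $F$.

For general $K$, let $M$ be the Galois closure of $KM_0$ over $K$. If $K_0\subseteq K$, Proposition 2.1(3) preserves the bound $25$. Otherwise $p=2$ and $KK_0=K(\sqrt{-1})$ is a quadratic layer. Its completions have $\lambda\le2$ and $\delta\le1$ over those of $K$, and Proposition 2.1 gives the bound $26$. □

## 5. Behavior of the different

Fix $M$ as in Theorem 4.2. For each wild prime $\mathfrak q$ of $K$, let $\beta_{\mathfrak q}\le26$ be the supremum of $\delta(L_{\mathfrak Q}/K_{\mathfrak q})$ over the Galois layers $L\subseteq M$, where $\mathfrak Q\mid\mathfrak q$. For an arbitrary layer $L$, put
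$$\delta_{\mathfrak Q}(L)=\delta(L_{\mathfrak Q}/K_{\mathfrak q})-\beta_{\mathfrak q},\qquad \Lambda(L)=\max_{\mathfrak Q\mid p}\big(\lambda(L_{\mathfrak Q}/K_{\mathfrak q})-\beta_{\mathfrak q}\big),$$
where $\mathfrak q$ is the prime below $\mathfrak Q$. By Proposition 2.1, $\delta_{\mathfrak Q}(L)\le\Lambda(L)$, and for a subspace $B\subseteq A(L)$,
$$\Lambda(L_B)\le\max\Big\{\Lambda(L),\ \max_{\mathfrak Q\mid p,\ \chi\in B}\big(\delta_{\mathfrak Q}(L)+c_{\mathfrak Q}(\chi)\big)\Big\}. \tag{4}$$
For the rest of this section, fix a wild prime $\mathfrak p$ of $K$.

**Definition 5.1.** Let $z\in\mathbb R$ and $\eta>0$. A layer $L$ has *type $(z,\eta)$* if $\Lambda(L)\le z+\eta$ and some prime $\mathfrak P\mid\mathfrak p$ of $L$ satisfies
$$\delta_{\mathfrak P}(L)\ge z-\eta,\qquad e_{L_{\mathfrak P}}\ge\eta^{-2}.$$
Let $\mathcal A$ be the set of $z$ for which layers of type $(z,\eta)$ exist for all $\eta>0$.

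The set $\mathcal A$ is closed. Passing to the Galois closure over $K$ preserves the type, and the displayed inequalities then hold at every prime above $\mathfrak p$.

**Proposition 5.2.**

1. *We have $1\in\mathcal A$.*
2. *If $z\in\mathcal A$ and $0<s<2$, then $z+s\in\mathcal A$ or $z+2-s\in\mathcal A$. In particular $z+1\in\mathcal A$.*
3. *If $z\in\mathcal A$, then $z+t\in\mathcal A$ for all $t\in p^{-1}\mathbb Z$ with $t\ge4$.*

*Proof.* Throughout, $\eta$ is small, and the implied constants depend only on $p$.

We begin with (2). Take $L$ of type $(z,\eta)$, with its prime $\mathfrak P$. Let $s'$ be given by Proposition 3.1 for $T=\{\mathfrak P\}$; the rank there is at least $1/(2\eta)-2$. Let $L'$ be cut out by $A(L,s'+\eta)$. By (4), $\Lambda(L')\le z+s'+2\eta$. By Proposition 2.2(3), $\delta_{\mathfrak P'}(L')\ge z+s'-O(\eta)$ for $\mathfrak P'\mid\mathfrak P$. Thus $L'$ has type $(z+s',O(\eta))$. One of the two values of $s'$ occurs for arbitrarily small $\eta$, which proves (2).

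For (1), take a Galois layer $L\subseteq M$ with $\delta_{\mathfrak P}(L)\ge-\eta$ and $e_{L_{\mathfrak P}}\ge\eta^{-2}$. All $\delta_{\mathfrak Q}(L)$ are at most $0$, so $\Lambda(L)\le1$ by Proposition 2.2(4). The same construction with $s=1$ gives a layer of type $(1,O(\eta))$.

For (3), it suffices to prove
$$z+2-i/p\in\mathcal A\qquad\text{for integers }0\le i\le p/2. \tag{5}$$
Indeed, two applications give $z+4-i/p\in\mathcal A$ for $0\le i<p$, and we may then add positive integers by (2). The case $i=0$ of (5) also follows from (2), so suppose $i\ge1$.

Take $L$ of type $(z,\eta)$, with its prime $\mathfrak P$. By Proposition 3.1 there is $b\in A(L,1+\eta)$ with $c_{\mathfrak P}(b)\ge1-\eta$. Put $L'=L_b$, let $\sigma$ generate $\operatorname{Gal}(L'/L)$, and set
$$B=(\sigma-1)^{i-1}A(L',1+\eta).$$
We show that $L'_B$ has type $(z+2-i/p,O(\eta))$.

Let $\mathfrak Q'\mid\mathfrak Q$ be wild primes of $L'$ and $L$, and put $\gamma=c_{\mathfrak Q}(b)\le1+\eta$. For $\chi\in B$ we have
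$$\delta_{\mathfrak Q'}(L')\le z+\eta+(1-1/p)\gamma,\qquad c_{\mathfrak Q'}(\chi)\le1+\eta-(i-1)\gamma/p.$$
When $\gamma>0$, the second inequality follows from Lemma 2.3. When $\gamma=0$, it holds because $A(L',1+\eta)$ is stable under $\sigma$. Adding these inequalities, and using (4) and $\Lambda(L')\le z+1+2\eta$, we obtain
$$\Lambda(L'_B)\le z+2-i/p+3\eta.$$

Now let $\mathfrak P'$ be the prime of $L'$ above $\mathfrak P$, and put $E=L'_{\mathfrak P'}$. Let $h$ be the break of $E/L_{\mathfrak P}$. By Proposition 3.1, at least $\eta e_E/2-2$ integers in $[(1-\eta)\varepsilon_E,(1+\eta)\varepsilon_E]$ are breaks at $\mathfrak P'$ of elements of $A(L',1+\eta)$. Each residue class modulo $p$ contains at most $\eta e_E/(p-1)+1$ integers of this interval. Discard the classes of $h,2h,\dots,(i-1)h$. Since $i-1\le(p-2)/2$, at least
$$\frac{\eta e_E}{2(p-1)}-\frac p2-1$$
breaks remain.

For each remaining break $m$, Lemma 2.3 gives an element of $B$ with break exactly $m-(i-1)h$. These elements have distinct breaks, and all have $c_{\mathfrak P'}\ge1-(i-1)/p-2\eta$. Since $\eta e_E\ge\eta^{-1}$, Proposition 2.2(3) shows that passing from $L'$ to $L'_B$ increases $\delta$ above $\mathfrak P'$ by at least $1-(i-1)/p-O(\eta)$. Finally $\delta_{\mathfrak P'}(L')\ge z+1-1/p-2\eta$. This gives the required lower bound and proves (5). □

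These properties force $\mathcal A$ to be large. We use the Raikov–Kneser inequality [Kn]: if $C$ is an open subset of a circle group with Haar probability measure $\mu$, then $\mu(C+C)\ge\min(1,2\mu(C))$.

**Proposition 5.3.** *For every $u>20$ there is $s\in[1/2,1]$ such that both*
$$x=u-(1-1/p)s\qquad\text{and}\qquad x'=x+s-1=u-1+s/p$$
*belong to $\mathcal A$.*

*Proof.* Let $\mathcal C=\mathbb R\setminus\mathcal A$ and $\mathbb T=\mathbb R/p^{-1}\mathbb Z$. Let $C_z\subseteq\mathbb T$ be the image of $\mathcal C\cap(z,\infty)$, which is open. By Proposition 5.2(3), a real number which is at most $z-4$ and whose class lies in $C_z$ belongs to $\mathcal C$.

We claim that
$$t\le z-\tfrac{21}4\quad\text{and}\quad 2\bar t\in C_z+C_z\qquad\Longrightarrow\qquad t\in\mathcal C. \tag{6}$$
Write $2\bar t=\xi_1+\xi_2$ with $\xi_1,\xi_2\in C_z$. Choose a representative $t_1$ of $\xi_1$ with $|t_1-t-1|\le1/4$. Then $t_2=2t+2-t_1$ represents $\xi_2$. Both $t_1$ and $t_2$ are at most $z-4$, so both lie in $\mathcal C$. Proposition 5.2(2), with $s=t_1-t$, gives $t\in\mathcal C$.

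The interval $(z-6,z-21/4]$ maps onto $\mathbb T$, and taking inverse images under doubling preserves $\mu$. Hence (6) gives
$$\mu(C_{z-6})\ge\mu(C_z+C_z)\ge\min(1,2\mu(C_z)).$$
If $\mu(C_7)>1/2$, then $C_7+C_7=\mathbb T$, and (6) contradicts $1\in\mathcal A$. Thus $\mu(C_7)\le1/2$, and so $\mu(C_{13})\le1/4$ and $\mu(C_{19})\le1/8$. Therefore $\mathcal C$ meets each interval of length $1/p$ in $(19,\infty)$ in a set of Lebesgue measure at most $1/(8p)$.

As $s$ runs over $[1/2,1]$, the point $x'$ moves with speed $1/p$ inside one such interval. The point $x$ moves with speed $(p-1)/p$ inside a union of $p-1$ such intervals. Each of the conditions $x'\in\mathcal C$ and $x\in\mathcal C$ thus holds on a set of $s$ of measure at most $1/8$. These two sets cannot cover $[1/2,1]$. □

# Part 3. The relation-rank

## 6. Failure of finite presentation at all large depths

**Theorem 6.1.** *Let $K$ be a totally imaginary number field containing $\zeta_p$, let $S\supseteq S_p$ be finite, and let $\nu:S\to[0,\infty]$ satisfy $\nu_{\mathfrak q}\ge50e_{\mathfrak q}$ for all $\mathfrak q\in S_p$. Then $r(G_{S,\nu})$ is finite if and only if $\nu_{\mathfrak q}=\infty$ for all $\mathfrak q\in S_p$.*

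We deduce this from the following more general statement.

**Theorem 6.2.** *Let $K$ be as above. Let $\nu:S_p\to[0,\infty]$ satisfy $\nu_{\mathfrak q}\ge48e_{\mathfrak q}$ for all $\mathfrak q$, with at least one $\nu_{\mathfrak q}$ finite. Let $\widetilde K/K$ be any Galois extension which contains $K_{S_p,\nu}$ and is ramified to depth at most $\nu_{\mathfrak q}$ at each wild $\mathfrak q$. Put $\Gamma=\operatorname{Gal}(\widetilde K/K)$. Then*
$$\sup_{U\text{ open in }\Gamma}\frac{\dim H^2(U)}{[\Gamma:U]}=\infty.$$

We need one lemma on cup products.

**Lemma 6.3.** *Let $D$ be a profinite group, let $a_1,\dots,a_k\in H^1(D)$ be linearly independent, and put $D'=\bigcap_l\ker a_l$. The kernel of*
$$H^1(D)^k\longrightarrow H^2(D),\qquad(b_l)\longmapsto\sum_la_l\cup b_l,$$
*has dimension at most $\dim H^1(D')+k^2$.*

*Proof.* Consider the space of tuples $(b_1,\dots,b_k;\phi)$, where $\phi:D\to\mathbb F_p$ is continuous and
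$$\phi(g)+\phi(h)-\phi(gh)=\sum_la_l(g)b_l(h).$$
It projects onto the kernel in question. Restriction of $\phi$ defines a linear map from this space to $H^1(D')$.

Suppose $\phi|_{D'}=0$. For $h\in D'$ and $g\in D$ we have $\phi(hg)=\phi(g)$. As $D'$ is normal, we also have $\phi(gh)=\phi(g)$. Hence $\sum_la_l(g)b_l(h)=0$ for all $g$, and independence gives $b_l|_{D'}=0$ for every $l$. Each $b_l$ therefore lies in the span of $a_1,\dots,a_k$. Such tuples $(b_l)$ form a space of dimension $k^2$. □

*Proof of Theorem 6.2.* Put $y_{\mathfrak q}=\nu_{\mathfrak q}/\varepsilon_{K_{\mathfrak q}}\ge48$. Choose a wild prime $\mathfrak p$ minimizing $y_{\mathfrak q}-\beta_{\mathfrak q}$, and call the minimum $z$. Then $22\le z<\infty$. Every layer $L$ with $\Lambda(L)<z$ lies in $K_{S_p,\nu}$, and hence in $\widetilde K$. We apply section 5 with this $\mathfrak p$.

Fix an integer $k>20p$, and put
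$$\tau=p^{-k},\qquad u=z-1-\tau>20.$$
Choose $s,x,x'$ as in Proposition 5.3. Let $\eta>0$ be sufficiently small in terms of $p$ and $k$; in particular $3\eta<\tau$.

*Step 1: a layer with different close to $u$.* Take Galois layers $L_1$ and $L_2$ of types $(x',\eta)$ and $(x,\eta)$. Since $x'\le x$, the compositum $L=L_1L_2$ has type $(x,\eta)$. Let $T_0$ be the set of primes of $L$ above $\mathfrak p$. Their completions have a common absolute degree $n$ and residue degree $f$, with
$$n/f\ge\eta^{-2},\qquad |T_0|\,n\ge[L:K].$$

For $\mathfrak P\in T_0$, let $\mathfrak P_1$ be the prime of $L_1$ below it. By Proposition 3.1, the condition $c_{\mathfrak P_1}(b)<1-\eta$ defines a proper subspace of $A(L_1,1+\eta)$. By averaging, there are $b\in A(L_1,1+\eta)$ and $T_1\subseteq T_0$, with $|T_1|\ge|T_0|/2$, such that $c_{\mathfrak P_1}(b)\ge1-\eta$ for all $\mathfrak P\in T_1$.

Put $L'=L\cdot(L_1)_b$. By (4), applied over $L_1$,
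$$\Lambda(L')\le x+s+2\eta=u+s/p+2\eta<z.$$
For a wild prime $\mathfrak Q$ of $L$, let $\gamma_{\mathfrak Q}$ be the invariant $c_{\mathfrak Q}$ of the restriction of $b$ to $L$. The last bound and Proposition 2.1(2) give
$$\delta_{\mathfrak Q}(L)+\gamma_{\mathfrak Q}\le x+s+2\eta.$$
At $\mathfrak P\in T_1$, the character $b$ is nontrivial on $G_{K_{\mathfrak p}}^{[w]}$ for $w=\beta_{\mathfrak p}+x+s-2\eta$. This $w$ exceeds $\lambda(L_{\mathfrak P}/K_{\mathfrak p})$, so
$$\delta_{\mathfrak P}(L)+\gamma_{\mathfrak P}\ge x+s-2\eta.$$
In particular $[L':L]=p$ and each $\mathfrak P\in T_1$ is totally ramified in $L'$. We use the same letter for the prime above it.

For $\mathfrak Q'\mid\mathfrak Q$, Proposition 2.2(3) gives
$$\delta_{\mathfrak Q'}(L')=\tfrac1p\,\delta_{\mathfrak Q}(L)+\big(1-\tfrac1p\big)\big(\delta_{\mathfrak Q}(L)+\gamma_{\mathfrak Q}\big).$$
Since $u=x+(1-1/p)s$, we conclude that
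$$\delta_{\mathfrak Q'}(L')\le u+2\eta\ \text{ for all wild }\mathfrak Q',\qquad \delta_{\mathfrak P}(L')\ge u-2\eta\ \text{ for }\mathfrak P\in T_1. \tag{7}$$
Put $U=\operatorname{Gal}(\widetilde K/L')$. Its index in $\Gamma$ is $p[L:K]$.

*Step 2: two families of characters of $U$.* By (4) and (7), the field cut out by $A(L',1+\eta)$ has $\Lambda\le u+1+3\eta<z$. Hence $A(L',1+\eta)\subseteq H^1(U)$.

For each $\mathfrak P\in T_1$, Proposition 3.1 shows that this space has image of dimension at least $k+1$ in $H(L'_{\mathfrak P})/H(L'_{\mathfrak P})_{<1-\eta}$. The images of $k$ random elements are therefore independent with probability at least $1/2$. So we can choose $a_1,\dots,a_k\in A(L',1+\eta)$ whose images are independent at every prime of a subset $T\subseteq T_1$ with $|T|\ge|T_1|/2$. Then
$$|T|\,n\ge[L:K]/4. \tag{8}$$

The second family is $A(L,5/4)$. Since $u-x\ge1/4$, the field it cuts out has
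$$\Lambda\le x+\eta+5/4\le u+1+\eta<z.$$
Its elements thus restrict to characters of $U$. Let $B$ be its image in $\bigoplus_{\mathfrak P\in T}H(L'_{\mathfrak P})$. Apply Proposition 3.1 over $L$, with $1$ and $1/4$ in place of $s$ and $\eta$. Each restriction $H(L_{\mathfrak P})\to H(L'_{\mathfrak P})$ has one-dimensional kernel, so
$$\dim B\ge|T|(n/8-2f-1)\ge|T|\,n/10. \tag{9}$$

*Step 3: their cup products.* For $\mathfrak P\in T$, put $D_{\mathfrak P}=G_{L'_{\mathfrak P}}/G_{K_{\mathfrak p}}^{\nu_{\mathfrak p}}$. The depth condition on $\widetilde K$ gives a homomorphism $D_{\mathfrak P}\to U$. Consider
$$\kappa:B^k\longrightarrow\bigoplus_{\mathfrak P\in T}H^2(D_{\mathfrak P}),\qquad(b_l)\longmapsto\sum_la_l\cup b_l.$$
By Step 2, every element of its image comes from $H^2(U)$. Hence $\dim H^2(U)\ge\operatorname{rank}\kappa$.

Fix $\mathfrak P\in T$, and let $E/L'_{\mathfrak P}$ be cut out by $a_1,\dots,a_k$. It is totally ramified of degree $p^k$, so $n_E=p^{k+1}n$ and $f_E=f$. Proposition 2.2(3) gives
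$$\delta(E/L'_{\mathfrak P})\ge(1-\tau)(1-\eta)\ge 1-\tau-\eta.$$
Since $\lambda(E/K_{\mathfrak p})<y_{\mathfrak p}$, we have $G_{K_{\mathfrak p}}^{\nu_{\mathfrak p}}=G_E^{[t]}$, where by (7)
$$0<t=y_{\mathfrak p}-\delta(E/K_{\mathfrak p})\le z-(u-2\eta)-(1-\tau-\eta)=2\tau+3\eta<3\tau.$$
The common kernel of the $a_l$ on $D_{\mathfrak P}$ is $D'_{\mathfrak P}=G_E/G_E^{[t]}$. Therefore
$$\dim H^1(D'_{\mathfrak P})=\dim H(E)_{<t}\le\tfrac32\tau p^{k+1}n+2f=\tfrac32pn+2f.$$
For small $\eta$ we have $2f+k^2\le pn/2$. Applying Lemma 6.3 at each prime of $T$ gives $\dim\ker\kappa\le2pn|T|$.

Combining this with (8) and (9), we obtain
$$\dim H^2(U)\ge|T|\,n\Big(\frac k{10}-2p\Big)\ge\frac{[\Gamma:U]}{4p}\Big(\frac k{10}-2p\Big).$$
As $k$ is arbitrarily large, the theorem follows. □

*Proof of Theorem 6.1.* If some wild $\nu_{\mathfrak q}$ is finite, apply Theorem 6.2 to $\widetilde K=K_{S,\nu}$. By (1), the finitely generated pro-$p$ group $G_{S,\nu}$ has infinite relation-rank. If all wild $\nu_{\mathfrak q}$ are infinite, then $G_{S,\nu}=G_{S'}$ with $S'=\{\mathfrak q\in S:\nu_{\mathfrak q}>0\}$, and this group is finitely presented [Sh]. □

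## 7. Consequences and a remaining question

We first return to the fields considered by Hajir and Maire.

**Corollary 7.1.** *Let $S=S_p$. The group $G_{S,\nu}$ has infinite relation-rank in each of the following cases.*

1. *$p=2$, $K$ is an imaginary quadratic field with $2\mathcal O_K=\mathfrak p\mathfrak q$ and $\mathfrak p\ne\mathfrak q$, and $50\le\nu_{\mathfrak p}<\infty$, $50\le\nu_{\mathfrak q}\le\infty$.*
2. *$p$ is odd, $K=\mathbb Q(\zeta_p)$, and $50(p-1)\le\nu_{\mathfrak p}<\infty$.*

Thus the groups $G_{i,j}$, whose relation-ranks are shown to be unbounded in [HM, Corollary 5.16], individually have infinite relation-rank for all finite $i,j\ge50$. The groups of [HM, Corollaries 7.9 and 7.10], shown there to have no infinite $p$-adic analytic quotient, are themselves infinite in the ranges above.

For the full Galois group, no hypothesis on the base field is needed.

**Corollary 7.2.** *Let $F$ be any number field, and let $S$ be a finite set of finite primes containing those above $p$. Let $\nu:S\to[0,\infty]$ satisfy $\nu_{\mathfrak q}\ge50e_{\mathfrak q}$ at every wild prime, with at least one of these values finite. Let $\widetilde F$ be the maximal Galois extension of $F$ unramified outside $S$ and the infinite places, and ramified to depth at most $\nu_{\mathfrak q}$ at each $\mathfrak q\in S$. Then $\operatorname{Gal}(\widetilde F/F)$ is not a finitely presented profinite group. For $p=2$, its maximal pro-$2$ quotient has infinite relation-rank.*

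*Proof.* The field $K=F(\zeta_{2p})$ is totally imaginary and contains $\zeta_p$. At each wild prime, $K/F$ is tame or quadratic, so it has $\lambda\le2$ and $\delta\le1$. Hence $K\subseteq\widetilde F$. By Proposition 2.1(2),
$$G_{F_{\mathfrak q}}^{\nu_{\mathfrak q}}=G_{K_{\mathfrak Q}}^{\nu'_{\mathfrak Q}}\qquad\text{with }\nu'_{\mathfrak Q}\ge49e_{\mathfrak Q}.$$
It follows that $\widetilde F$ contains $K_{S_p,\nu'}$ and has depth at most $\nu'$ over $K$. Theorem 6.2 applies to $\widetilde F/K$, and its conclusion is incompatible with (1) for $\operatorname{Gal}(\widetilde F/F)$. For $p=2$, the maximal $2$-extension of $F$ in $\widetilde F$ also contains $K_{S_2,\nu'}$, so the same argument applies to it. □

Next we show that a threshold valid for all fields must grow linearly with the ramification index.

**Proposition 7.3.** *Let $p=2$. For every $j\ge1$ there is a totally imaginary field $K$ with a single wild prime $\mathfrak p$, with $e_{\mathfrak p}=2^j$, such that $G_{S_2,\nu}$ is trivial for $\nu_{\mathfrak p}=e_{\mathfrak p}+1$.*

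*Proof.* For $j=1$ take $K=\mathbb Q(i)$. Its quadratic extensions unramified outside $2$ are generated by square roots of $i$, $1+i$ and $i(1+i)$. Their breaks are $3$, $4$ and $4$, so none has trivial ramification group of index $3$.

Suppose $K$ has the stated property, and put $e=e_{\mathfrak p}$. Choose a unit $u\in K_{\mathfrak p}$ such that $K_{\mathfrak p}(\sqrt u)/K_{\mathfrak p}$ has break $1$. Every ray class contains a prime, so there is $\alpha\equiv u\pmod{\mathfrak p^{2e+1}}$ generating a prime ideal $\mathfrak l$. The extension $L=K(\sqrt\alpha)$ is ramified exactly at $\mathfrak p$ and $\mathfrak l$. Its wild prime has absolute ramification index $2e$, and its Herbrand function at $\mathfrak p$ sends $e+1$ to $2e+1$.

Let $\widetilde L$ be the maximal $2$-extension of $L$ unramified outside $2$ and of depth at most $2e+1$. It is Galois over $K$, unramified outside $\{\mathfrak p,\mathfrak l\}$, and of depth at most $e+1$ at $\mathfrak p$. By the hypothesis on $K$, every quadratic character of $\operatorname{Gal}(\widetilde L/K)$ unramified at $\mathfrak l$ is trivial. An inertia group at $\mathfrak l$ therefore generates this pro-$2$ group. That inertia group has order $2$, so $\widetilde L=L$. This completes the induction. □

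Some hypothesis on $K$ is necessary in Theorem 6.1: for $K=\mathbb Q$ and $S=\{p\}$, the group $G_{S,\nu}$ is finite for every finite $\nu$ [HM, Example 3.3]. Our proof needs $\zeta_p\in K$ for the self-duality in Proposition 3.1, and it leaves the following question open.

**Question 7.4.** Let $K$ be any number field with a complex place, and let $S\supseteq S_p$. Is $r(G_{S,\nu})$ infinite for all sufficiently large finite $\nu$?
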